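\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Defin}{Definition}
\newtheorem{rema}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LMO}{L^{\alpha}mo}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\title[Euler equations with unbounded vorticity]{A short proof of the Bernicot--Hmidi theorem on Euler equations with unbounded vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bernicot and Hmidi: the 2D incompressible Euler equations are globally well-posed for initial vorticities in certain weighted Morrey--Campanato spaces, which contain unbounded functions. The Whitney decomposition of the image of a ball under the flow is replaced by one application of Fubini's theorem, with balls of a single radius. The resulting inequality controls both parts of the norm at all scales.
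\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

An ideal incompressible fluid filling the plane has a velocity $u$ and a pressure $P$ which solve the Euler system
\begin{equation}\label{E}
\left\{
\begin{array}{l}
\partial_t u+u\cdot\nabla u+\nabla P=0,\qquad x\in\R^2,\ t>0,\\
\dive u=0,\\
u_{\mid t=0}=u_0.
\end{array}\right.
\end{equation}
In terms of the vorticity $\omega=\curl u=\partial_1u^2-\partial_2u^1$, the system becomes
\begin{equation}\label{vort}
\partial_t\omega+\dive(\omega u)=0,\qquad u=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
Thus $\omega$ is carried by a measure preserving flow and its Lebesgue norms are conserved. This is the source of the global existence of smooth solutions, due to Wolibner \cite{W} and proved in Sobolev spaces by Kato and Ponce \cite{KP}. It also underlies Yudovich's theorem \cite{Y1} on existence and uniqueness for bounded vorticity. Uniqueness was extended to unbounded vorticities by Yudovich \cite{Y2}, under a growth condition on the Lebesgue norms, and by Vishik \cite{V}, in borderline spaces of Besov type. More recent approaches can be found in \cite{AB,CS,IKKL}.

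Norms that measure oscillation are not conserved, and they are hard to propagate when the velocity is not Lipschitz. In $BMO$ itself, Shikh Khalil \cite{SK} has recently obtained strong ill-posedness. Bernicot and Keraani \cite{BK} proved global persistence in a space lying between $L^\infty$ and $BMO$. Bernicot and Hmidi \cite{BH} then treated spaces in which the mean oscillation decays logarithmically. Both proofs rest on a Whitney covering of the image of a ball under the flow, as does the compressible extension of Hassainia \cite{H}. Chen, Miao and Zheng \cite{CMZ} used the John--Nirenberg inequality instead. This gives a simple argument for Lipschitz flows, but for the flows considered here their estimate loses a full power of the logarithm. For vorticity in $Lmo$, Bernicot, Elgindi and Keraani \cite{BEK} obtained persistence with an arbitrarily small loss in the exponent.

Our purpose is to prove the theorem of \cite{BH} by a direct argument. We write $f_B=\fint_Bf$ for the mean of $f$ over an open ball $B$, and $\lambda B$ for the concentric ball with $\lambda$ times the radius. We also set
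$$
\ell(r)=\max\{1,\log_2(1/r)\},\qquad r>0,
$$
so that $\ell(r)$ is a constant multiple of $|\ln r|$ for $r\le\frac12$.

\begin{Defin}
Let $\alpha\in(0,1)$, $p\in(1,2)$, $F:[1,\infty)\to[0,\infty)$ and $f\in L^p(\R^2)$.
\begin{enumerate}
\item We say that $f\in L^p\cap\LMO$ if there is a constant $A$ such that
$$
\fint_B|f-f_B|\le A\,\ell(r)^{-\alpha}
$$
for all balls $B$ of radius $r\le\frac12$. The least such $A$ is denoted by $[f]_\alpha$.
\item We say that $f\in L^p\cap\LMO_F$ if, in addition, there is a constant $A$ such that
$$
|f_{B_2}-f_{B_1}|\le A\,F\Big(\frac{\ell(r_2)}{\ell(r_1)}\Big)
$$
for all balls $B_1,B_2$ of radii $r_1,r_2$ with $2B_2\subset B_1$ and $r_1\le\frac12$. The least such $A$ is denoted by $\langle f\rangle_F$, and we put
$$
\|f\|_F=\|f\|_{L^p}+[f]_\alpha+\langle f\rangle_F .
$$
\end{enumerate}
\end{Defin}

These are the spaces of \cite[Sections 2.2 and 2.3]{BH}, intersected with $L^p$, with equivalent norms. We first state the result for the logarithmic weight, which is \cite[Theorem 1]{BH}. General weights are covered by Theorem \ref{general} in Section \ref{sec:per}.

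\begin{Theo}\label{main}
Let $\alpha\in(0,1)$, $p\in(1,2)$ and $\omega_0\in L^p\cap\LMO_{\ln}$. Then the Euler equations have a unique global solution
$$
\omega\in L^\infty_{\rm loc}\big([0,\infty);L^p\cap\LMO_{1+\ln}\big).
$$
Moreover, for a constant $C_0$ depending only on $\alpha$, $p$ and $\|\omega_0\|_{\ln}$,
$$
[\omega(t)]_\alpha\le C_0\exp(e^{C_0t}),\qquad \langle\omega(t)\rangle_{1+\ln}\le C_0e^{C_0t}.
$$
\end{Theo}

\begin{rema}
Solutions are understood in the sense of distributions. Uniqueness holds in the larger class $L^\infty_{\rm loc}([0,\infty);L^p\cap\LMO)$. We do not settle the question, raised in \cite{BH}, of whether $1+\ln$ can be replaced by $\ln$.
\end{rema}

\begin{rema}
We include the proofs of existence and uniqueness, and no result of \cite{BH} or \cite{BK} is assumed. We quote three classical facts, stated in Section \ref{sec:euler}: the global existence of smooth solutions, the Hardy--Littlewood--Sobolev inequality, and the embedding $L^p\cap BMO\subset L^2$.
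\end{rema}

As in \cite{BK,BH}, the main task is to estimate $f\circ\phi$ for a measure preserving homeomorphism $\phi$. The idea here is to enlarge the image of a ball instead of decomposing it. Let $B$ have radius $r$, and let $\rho$ be so small that $\phi^{-1}$ sends points less than $\rho$ apart to points less than $r$ apart. Then the $\rho$-neighborhood of $\phi(B)$ lies in $\phi(2B)$, whose measure is $4|B|$ however distorted it may be. Fubini's theorem gives
$$
\fint_B|f\circ\phi-c|\le4\sup_{y\in\phi(2B)}\fint_{B(y,\rho)}|f-c|,
$$
and for a suitable $c$ the right-hand side is bounded by the very definition of $\LMO_F$. This replaces the Whitney covering, the estimate of its boundary layers and the summation over its generations \cite[Lemmas 3 and 4]{BH}. The separate treatment of balls above and below a time dependent critical radius also disappears.

Averaging over the center of a ball is a familiar device, for instance in the theory of tent spaces \cite{CMS}. What we believe to be new is its use in this composition problem. The overall scheme, which couples a composition estimate with a modulus of continuity of the flow, is that of \cite{BK,BH}.

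Section \ref{sec:tools} contains the elementary estimates on the spaces, the velocity and the flow. In Section \ref{sec:per} we prove the composition estimate and apply it to the Euler equations. The appendix contains a lemma which is needed only for weights other than $\ln$.

\section{Functional tools}\label{sec:tools}

The exponents $\alpha\in(0,1)$ and $p\in(1,2)$ are fixed from now on. The notation $A\lesssim B$ means $A\le CB$, with $C$ depending only on $\alpha$, $p$ and the weight $F$. The function $\ell$ is continuous and non-increasing, and it is strictly decreasing on $(0,\frac12]$. Since $\ell(r)\le\ell(2r)+1$, we have
\begin{equation}\label{double}
\ell(r)^\alpha\le\ell(2r)^\alpha+1.
\end{equation}

\subsection{The weighted spaces}

We call a non-decreasing function $F:[1,\infty)\to[0,\infty)$ \emph{admissible} if, for some $C>0$ and all $x,y\ge1$,
\begin{equation}\label{adm}
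F(x)\le C(x-1),\qquad F(xy)\le C\big(1+F(x)\big)\big(1+F(y)\big).
\end{equation}
The logarithm is admissible, and so is every weight in the class $\mathcal A$ of \cite{BH}. We shall use the norm $\|\cdot\|_F$ in the following form, which allows the outer ball to be large.

\begin{Lemm}\label{twoscale}
Let $\|f\|_F\le1$ and let $D$ be a ball of arbitrary radius $R$. There is a constant $c_D$ such that, whenever $\rho\le\frac14$ and $B(y,2\rho)\subset D$,
$$
\fint_{B(y,\rho)}|f-c_D|\lesssim\ell(R)^{-\alpha}+F\Big(\frac{\ell(\rho)}{\ell(R)}\Big).
$$
\end{Lemm}

\begin{proof}
If $R\le\frac12$, take $c_D=f_D$ and write $f-f_D=(f-f_{B(y,\rho)})+(f_{B(y,\rho)}-f_D)$. The bound follows from the definitions, because $\ell(\rho)\ge\ell(R)$. If $R>\frac12$, then $\ell(R)=\ell(\frac12)=1$ and we take $c_D=0$. It suffices to apply the first case to $B(y,\frac12)$ and to note that $|f_{B(y,1/2)}|\lesssim\|f\|_{L^p}$.
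\end{proof}

\subsection{The velocity and its flow}

For a vector field $u$ we set
$$
\|u\|_{L^{1-\alpha}L}=\sup_{x\ne y}\frac{|u(x)-u(y)|}{|x-y|\,\ell(|x-y|)^{1-\alpha}}.
$$
The last assertion of the next proposition is \cite[Proposition 5]{BH}. We obtain it by the usual dyadic splitting of the kernel.

\begin{Prop}\label{velocity}
Let $\|\omega\|_{L^p}+[\omega]_\alpha\le M$ and $u=K*\omega$. Then $\|u\|_{L^\infty}\lesssim M$, and for every $h>0$ we can write $u=u^\flat+u^\sharp$ with
$$
\|\nabla u^\flat\|_{L^\infty}\lesssim M\ell(h)^{1-\alpha},\qquad\|u^\sharp\|_{L^\infty}\lesssim Mh.
$$
In particular, $\|u\|_{L^{1-\alpha}L}\lesssim M$.
\end{Prop}

\begin{proof}
Let $\chi$ be smooth and radial, equal to $1$ for $|x|\le\frac12$ and to $0$ for $|x|\ge1$. Write $K=\sum_{j\ge0}K_j$, where
$$
K_0=\big(1-\chi(2\,\cdot)\big)K,\qquad K_j=\big(\chi(2^j\cdot)-\chi(2^{j+1}\cdot)\big)K\quad(j\ge1).
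$$
Since $p<2$, both $K_0$ and $\nabla K_0$ belong to $L^{p'}$. For $j\ge1$, the functions $2^jK_j$ and $\nabla K_j$ are $O(4^j)$, vanish outside $B(0,2^{-j})$ and have integral zero. When we convolve them with $\omega$ at a point $x$, we may therefore subtract $\omega_{B(x,2^{-j})}$ from $\omega$. Hence
$$
2^j\|K_j*\omega\|_{L^\infty}+\|\nabla K_j*\omega\|_{L^\infty}\lesssim M(1+j)^{-\alpha},\qquad j\ge0.
$$
Summing over $j$ bounds $u$. Summing separately over $j\le\ell(h)$ and $j>\ell(h)$ gives $u^\flat$ and $u^\sharp$, since $2^{-\ell(h)}\le h$. For the last assertion take $h=|x-y|$.
\end{proof}

The following form of Osgood's lemma will serve both for the flow and for uniqueness.

\begin{Lemm}\label{ode}
Let $z:[0,T]\to[0,\infty)$ be Lipschitz and $k\in L^1(0,T)$. Assume that $|z'|\le k\,z\,\ell(z)^{1-\alpha}$ almost everywhere on $\{z>0\}$, with $k\ge0$. Then either $z\equiv0$, or $z$ never vanishes and
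$$
\big|\ell(z(t))^\alpha-\ell(z(0))^\alpha\big|\le2\int_0^tk(\tau)\,d\tau.
$$
\end{Lemm}

\begin{proof}
On an interval where $z>0$ we have $|\frac{d}{dt}\ell(z)^\alpha|\le\alpha k/\ln2\le2k$ almost everywhere. So $\ell(z)$ is bounded on such an interval, and $z$ cannot vanish at its endpoints.
\end{proof}

Let $u$ be a divergence-free vector field which is bounded and Lipschitz in $x$, locally uniformly in time. Its flow $\psi_t$ is a measure preserving homeomorphism. Lemma \ref{ode}, applied to $z(t)=|\psi_t(x)-\psi_t(y)|$, shows that $\phi=\psi_t$ satisfies
\begin{equation}\label{dist}
\big|\ell(|\phi(x)-\phi(y)|)^\alpha-\ell(|x-y|)^\alpha\big|\le V\qquad\text{for all }x\ne y,
\end{equation}
with
\begin{equation}\label{Vt}
V=V(t)=2\int_0^t\|u(\tau)\|_{L^{1-\alpha}L}\,d\tau .
\end{equation}
Condition \eqref{dist} is unchanged when $\phi$ is replaced by $\phi^{-1}$, so it holds for $\psi_t^{-1}$ too. A one-sided version of it appears in the proof of \cite[Proposition 6]{BH}, and an analogue for log-Lipschitz fields is \cite[Proposition 1]{BK}.

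\section{Regularity persistence}\label{sec:per}

\subsection{Composition with a measure preserving map}

The next theorem is the counterpart of \cite[Theorem 2]{BH}.

\begin{Theo}\label{comp}
Let $F$ be admissible and let $\phi$ be a measure preserving homeomorphism of $\R^2$ satisfying \eqref{dist}. Put $W=2+V$ and $\Lambda=1+F\big((1+2W)^{1/\alpha}\big)$. Then, for every $f\in L^p\cap\LMO_F$,
$$
[f\circ\phi]_\alpha\lesssim W\Lambda\,\|f\|_F,\qquad\langle f\circ\phi\rangle_{1+F}\lesssim\Lambda\,\|f\|_F.
$$
\end{Theo}

The proof relies on the averaging inequality announced in the introduction.

\begin{Lemm}\label{average}
Let $\phi$ be a measure preserving homeomorphism of $\R^2$, and let $r,\rho>0$ be such that $B(\phi(x),\rho)\subset\phi(B(x,r))$ for all $x$. Then, for every ball $B$ of radius $r$ and every measurable $g\ge0$,
$$
\fint_Bg\circ\phi\le4\sup_{y\in\phi(2B)}\fint_{B(y,\rho)}g.
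$$
\end{Lemm}

\begin{proof}
If $z\in\phi(B)$, then $B(z,\rho)\subset\phi(2B)$. By Fubini's theorem,
$$
\int_{\phi(2B)}\Big(\fint_{B(y,\rho)}g\Big)dy=\int_{\R^2}g(z)\,\frac{|B(z,\rho)\cap\phi(2B)|}{\pi\rho^2}\,dz\ge\int_{\phi(B)}g=\int_Bg\circ\phi.
$$
Finally, $|\phi(2B)|=4|B|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
We may assume that $\|f\|_F\le1$. Fix a ball $B_1=B(x_1,r_1)$ with $r_1\le\frac12$. Let $D$ be the smallest ball centered at $\phi(x_1)$ that contains $\phi(3B_1)$. Denote its radius by $R$ and put $s=\ell(R)^\alpha\ge1$. By \eqref{dist} we have $s\ge\ell(3r_1)^\alpha-V$, so \eqref{double} gives
\begin{equation}\label{outer}
\ell(r_1)^\alpha\le s+W.
\end{equation}

Let $B\subset B_1$ be any ball, possibly $B_1$ itself, and let $r$ be its radius. Define $\rho\le r/2$ by
$$
\ell(2\rho)^\alpha=\ell(r)^\alpha+V.
$$
By \eqref{dist}, the inequality $|\phi(x)-\phi(x')|<2\rho$ implies $|x-x'|<r$. In other words, $B(\phi(x),2\rho)\subset\phi(B(x,r))$ for all $x$. So Lemma \ref{average} applies. Moreover, for every $y\in\phi(2B)$,
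$$
B(y,2\rho)\subset\phi(3B)\subset\phi(3B_1)\subset D,
$$
so Lemma \ref{twoscale} applies to each of the averages that occur in Lemma \ref{average}. With $g=|f-c_D|$ we obtain
$$
\fint_B|f\circ\phi-c_D|\lesssim\frac1s+F\Big(\frac{\ell(\rho)}{\ell(R)}\Big).
$$
Using in turn \eqref{double}, the inequality $\ell(r)\ge\ell(r_1)$, and \eqref{outer}, we find
$$
\frac{\ell(\rho)^\alpha}{\ell(R)^\alpha}\le\frac{\ell(r)^\alpha+W}{s}\le\frac{\ell(r)^\alpha}{\ell(r_1)^\alpha}\cdot\frac{\ell(r_1)^\alpha+W}{s}\le\frac{\ell(r)^\alpha}{\ell(r_1)^\alpha}\Big(1+\frac{2W}{s}\Big).
$$
Therefore, for every ball $B\subset B_1$ of radius $r$,
\begin{equation}\label{key}
\fint_B|f\circ\phi-c_D|\lesssim\frac1s+F\Big(\theta\,\frac{\ell(r)}{\ell(r_1)}\Big),\qquad\theta=\Big(1+\frac{2W}{s}\Big)^{1/\alpha}.
\end{equation}
Here $c_D$, $s$ and $\theta$ do not depend on $B$, and $1+F(\theta)\le\Lambda$. Both estimates follow from \eqref{key}.

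For the first one, take $B=B_1$ and use \eqref{outer}:
$$
\ell(r_1)^\alpha\fint_{B_1}|f\circ\phi-(f\circ\phi)_{B_1}|\le2\,\ell(r_1)^\alpha\fint_{B_1}|f\circ\phi-c_D|\lesssim(s+W)\Big(\frac1s+F(\theta)\Big).
$$
If $s\le W$, the right-hand side is at most $2W\Lambda$. If $s>W$, then $F(\theta)\lesssim\theta-1\lesssim W/s$ by \eqref{adm}, and the right-hand side is $\lesssim W$.

For the second one, let $2B_2\subset B_1$ and add the inequalities \eqref{key} for $B=B_2$ and $B=B_1$. By \eqref{adm},
$$
|(f\circ\phi)_{B_2}-(f\circ\phi)_{B_1}|\lesssim1+F\Big(\theta\,\frac{\ell(r_2)}{\ell(r_1)}\Big)\lesssim\Lambda\Big(1+F\Big(\frac{\ell(r_2)}{\ell(r_1)}\Big)\Big).
$$
This completes the proof.
\end{proof}

\subsection{Application to the Euler equations}\label{sec:euler}

We prove Theorem \ref{main} together with the following extension.

\begin{Theo}\label{general}
Let $F$ be admissible and $\omega_0\in L^p\cap\LMO_F$. Then the Euler equations have a unique global solution $\omega\in L^\infty_{\rm loc}([0,\infty);L^p\cap\LMO_{1+F})$.
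\end{Theo}

This contains \cite[Theorem 3]{BH}, where the solution is local in time unless $\int_2^\infty\frac{dx}{xF(x)}=\infty$. That condition can be dropped because of an embedding already observed in \cite{BH}, which we reprove in Lemma \ref{chain}.

Define $q\in(2,\infty)$ by $\frac1q=\frac1p-\frac12$. We use the following classical facts.
\begin{enumerate}
\item[(a)] Every divergence-free $u_0\in W^{3,q}(\R^2)$ generates a global solution of \eqref{E} in $C([0,\infty);W^{3,q})$ \cite{KP}.
\item[(b)] We have $\|K*\omega\|_{L^q}\lesssim\|\omega\|_{L^p}$, by the Hardy--Littlewood--Sobolev inequality.
\item[(c)] We have $\|\omega\|_{L^2}\lesssim\|\omega\|_{L^p}+\|\omega\|_{BMO}$. This follows from the Fefferman--Stein inequality $\|\omega\|_{L^2}\lesssim\|\omega^\#\|_{L^2}$ for $\omega\in L^p$ \cite{FS}, since the sharp maximal function $\omega^\#$ lies in $L^p\cap L^\infty$.
\end{enumerate}
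If $\|\omega\|_{L^p}+[\omega]_\alpha\le M$, then $\|\omega\|_{BMO}\lesssim M$, because large balls are controlled by the $L^p$ norm. So $u=K*\omega$ satisfies $\|\nabla u\|_{L^2}=\|\omega\|_{L^2}\lesssim M$, in addition to the bounds of Proposition \ref{velocity}. We also note that a vector field in $L^q+L^2$ is determined by its divergence and its curl, by Liouville's theorem.

By a solution we mean a function $\omega\in L^\infty_{\rm loc}([0,\infty);L^p\cap\LMO)$ which satisfies \eqref{vort} in the sense of distributions, with datum $\omega_0$. Then $u\cdot\nabla u\in L^\infty_{\rm loc}([0,\infty);L^2)$. If $\mathbb P$ denotes the Leray projector and $u_0=K*\omega_0$, we have, after a modification on a null set of times,
\begin{equation}\label{mild}
u(t)=u_0-\int_0^t\mathbb P(u\cdot\nabla u)\,d\tau .
\end{equation}
Indeed, both sides are divergence-free, lie in $L^q+L^2$ and have the same curl. Thus $u$ solves \eqref{E}. Conversely, taking the curl of \eqref{E} gives \eqref{vort}.

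\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
We have $\|\omega_0\|_{\ln}<\infty$. This is the hypothesis of Theorem \ref{main}, and it follows from Lemma \ref{chain} in the setting of Theorem \ref{general}.

\medskip\noindent\textbf{Step 1: a priori estimates.}
Let $\eta\in C_c^\infty$ be non-negative with integral $1$, and put $\eta_n=n^2\eta(n\,\cdot)$. By (b), the field $\eta_n*u_0$ belongs to $W^{3,q}$. Let $u^n$ be the solution with this datum given by (a), and let $\psi^n_t$ be its flow. Its vorticity is
$$
\omega^n(t)=(\eta_n*\omega_0)\circ(\psi^n_t)^{-1}.
$$
Hence $\|\omega^n(t)\|_{L^p}\le\|\omega_0\|_{L^p}$ and $u^n=K*\omega^n$. The norms $\|\cdot\|_F$ are translation invariant, so convolution with $\eta_n$ does not increase them.

Let $W(t)=2+V(t)$, with $V$ defined by \eqref{Vt} for the Lipschitz field $u^n$. For the weight $\ln$ we have $\Lambda\lesssim\ln W$. Proposition \ref{velocity} and Theorem \ref{comp} therefore give, for almost every $t$,
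$$
W'(t)\lesssim\|\omega_0\|_{L^p}+[\omega^n(t)]_\alpha\lesssim\|\omega_0\|_{\ln}\,W(t)\ln W(t).
$$
It follows that $\ln W(t)\le e^{C_0t}\ln2$, with $C_0$ independent of $n$. We insert this bound in Theorem \ref{comp}. For the weight $\ln$ we obtain the two estimates of Theorem \ref{main} for $\omega^n$. For the weight $F$ we obtain a bound on $\|\omega^n(t)\|_{1+F}$ which is uniform in $n$ and locally uniform in $t$.

\medskip\noindent\textbf{Step 2: stability and uniqueness.}
This step is a variant of Yudovich's energy method \cite{Y1}, with a splitting of the velocity in the spirit of \cite{V}. Let $u$ and $\tilde u$ be the velocities of two solutions whose vorticities satisfy $\|\cdot\|_{L^p}+[\,\cdot\,]_\alpha\le M$ on $[0,T]$. Put $w=u-\tilde u$ and assume that $w(0)\in L^2$. By \eqref{mild}, $w$ is Lipschitz in time with values in $L^2$. It is also bounded in $H^1\cap L^\infty$.

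Let $z(t)=\|w(t)\|_{L^2}$. At a time when $z>0$, split $u=u^\flat+u^\sharp$ as in Proposition \ref{velocity}, with $h=z$. Since $\int(\tilde u\cdot\nabla w)\cdot w=0$, we get for almost every such time
$$
zz'=-\int(w\cdot\nabla u)\cdot w=-\int(w\cdot\nabla u^\flat)\cdot w+\int(w\cdot\nabla w)\cdot u^\sharp .
$$
The integration by parts is justified because $w\in H^1\cap L^\infty$, $u^\sharp\in L^\infty$ and $\nabla u^\sharp\in L^2+L^\infty$. As $\|\nabla w\|_{L^2}\lesssim M$, we conclude that
$$
|zz'|\lesssim M\ell(z)^{1-\alpha}z^2+M^2z^2 .
$$
So Lemma \ref{ode} applies with a constant function $k$. If $z(0)=0$, then $z\equiv0$, which proves uniqueness. Otherwise
\begin{equation}\label{stab}
\ell(z(t))^\alpha\ge\ell(z(0))^\alpha-C(M+M^2)\,T,\qquad0\le t\le T.
\end{equation}

\medskip\noindent\textbf{Step 3: existence.}
We have $\|\eta_n*u_0-u_0\|_{L^2}\lesssim n^{-1}\|\nabla u_0\|_{L^2}\to0$. By Step 1 and \eqref{stab}, the sequence $u^n-u_0$ is Cauchy in $C([0,T];L^2)$ for every $T$. Call its limit $u-u_0$ and put $\omega=\curl u$. For each $t$, the sequence $\omega^n(t)$ is bounded in $L^p\cap L^2$, so it converges weakly to $\omega(t)$ in both spaces. The fields $u(t)$ and $K*\omega(t)$ lie in $L^q+L^2$ and have the same divergence and curl, so they are equal. Since $u^n-u\to0$ strongly in $L^2$, we can pass to the limit in \eqref{vort}.

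Finally, $f\mapsto f_B$ is weakly continuous on $L^p$, and $f\mapsto\fint_B|f-f_B|$ is weakly lower semicontinuous. Hence $\omega(t)$ satisfies all the bounds of Step 1.
\end{proof}

\appendix
\section{A technical lemma}

The following embedding is \cite[Proposition 3]{BH}, and the chaining argument is taken from there. It plays no part in the proof of Theorem \ref{main}.

\begin{Lemm}\label{chain}
If $F$ is admissible, then $\langle f\rangle_{\ln}\lesssim\|f\|_F$.
\end{Lemm}

\begin{proof}
Assume that $\|f\|_F\le1$. If $B,B'$ are balls of radii $r,r'$ with $2B\subset B'$ and $r'\le8r$, then
\begin{equation}\label{step}
|f_B-f_{B'}|\lesssim1/\ell(r).
\end{equation}
For $r'\le\frac12$ this follows from $F(x)\lesssim x-1$ and $\ell(r)\le\ell(r')+3\le4\ell(r')$. For $r'>\frac12$ we have $r>\frac1{16}$, and it follows from H\"older's inequality.

Now let $2B_2\subset B_1$ with $r_1\le\frac12$, and choose the integer $m$ such that $4r_1\le2^mr_2<8r_1$. Then $2B_1\subset2^mB_2$. Applying \eqref{step} to the pair $(B_1,2^mB_2)$ and to the pairs $(2^kB_2,2^{k+1}B_2)$ gives
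$$
|f_{B_2}-f_{B_1}|\lesssim\frac1{\ell(r_1)}+\sum_{k=0}^{m-1}\frac1{\ell(2^kr_2)}.
$$
When $2^kr_2\le r_1/2$, we have $\ell(2^kr_2)=\ell(r_2)-k\ge\ell(r_1)+1$. By comparison with an integral, these terms add up to at most $\ln(\ell(r_2)/\ell(r_1))$. There are at most three other terms, each bounded by $3/\ell(r_1)$. To conclude, note that $\ell(r_2)\ge\ell(r_1)+1$ implies $1/\ell(r_1)\le2\ln(\ell(r_2)/\ell(r_1))$.
\end{proof}

\end{document}
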